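\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\epsilon}

\begin{document}

\title{Scalar curvature and continuous limits in measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\ge3$, be a closed manifold and let $g_k$ be smooth metrics on $M$ with scalar curvature at least $\kappa$. Suppose that the $g_k$ are uniformly bi-Lipschitz, with an arbitrary constant, and converge in measure to a metric $g_0$ which is only continuous. We prove that the Ricci-DeTurck flow starting from $g_0$ has scalar curvature at least $\kappa$ at all positive times. Hence $g_0$ is also a uniform limit of smooth metrics with scalar curvature at least $\kappa$. No spin assumption and no modulus of continuity is needed. If $g_0$ has unit volume and $\kappa\le0$ is the Yamabe invariant of $M$, then $g_0$ is isometric, as a metric space, to a smooth Einstein metric.
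\end{abstract}

\maketitle

\section{introduction}\label{s-intro}

Scalar curvature involves two derivatives of the metric, but two results show that a lower bound for it is a $C^0$ condition. The first is due to Gromov \cite{Gromov2014}: if smooth metrics with scalar curvature at least $\kappa$ converge uniformly to a smooth metric, then the limit has the same bound. Bamler \cite{Bamler} gave a proof by Ricci flow. The second concerns limits which are only continuous. Such a metric can be smoothed by the Ricci-DeTurck flow, see Simon \cite{Simon} and Koch and Lamm \cite{KochLamm}. Burkhardt-Guim \cite{BG2019} used the flow to define scalar curvature lower bounds for continuous metrics. She proved that on a closed manifold her definition describes exactly the uniform limits of smooth metrics with the given bound.

The flow can also recover a bound which is known only in a weaker sense. Following McFeron and Sz\'ekelyhidi \cite{MS}, Shi and Tam \cite{ShiTam} treated $W^{1,p}$ metrics, $p>n$, whose scalar curvature is at least $\kappa$ outside a set of codimension two. They showed that the flow has scalar curvature at least $\kappa$ everywhere, because a suitable integral of the scalar curvature is monotone in time and the error in it disappears as $t\to0$. For distributional bounds see Lee, Litzinger and Simon \cite{LLS}.

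In \cite[Section 3.1.3]{Gromov4}, Gromov asked whether uniform convergence can be replaced by convergence in measure, and suggested adding a uniform bi-Lipschitz bound. For a smooth limit and a bi-Lipschitz constant close to $1$, this was proved by Mazurowski and Yao \cite{MY1} when $n=3$ and by Lee \cite{Lee} for all $n\ge3$. More recently Mazurowski and Yao \cite{MY2} allowed an arbitrary constant when $n=3$ and $\kappa=0$, and showed that the statement fails without a bi-Lipschitz bound. In these results the limit is smooth. In \cite[Section 1.1]{MY2} they raise the problem of nonsmooth limits, where the bound must be understood in a generalized sense such as that of \cite{BG2019}.

We solve this problem for continuous limits. Throughout, $M^n$ is closed and connected, $n\ge3$, and $\cS_g$ is the scalar curvature of $g$. We say that continuous metrics $g_k$ converge to a continuous metric $g_0$ \emph{boundedly in measure} if
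\begin{equation}\label{e-bilip}
\Lambda^{-1}g_0\le g_k\le\Lambda g_0
\end{equation}
for some $\Lambda$ independent of $k$, and the $g_0$-volume of $\{|g_k-g_0|>\e\}$ tends to zero for each $\e>0$.

\begin{thm}\label{t-main}
Let $g_k$ be smooth metrics on $M$ which converge boundedly in measure to a continuous metric $g_0$. Suppose $\cS_{g_k}\ge\kappa_k$, where the constants $\kappa_k$ tend to $\kappa$. Then the Ricci-DeTurck flow $g(t)$ starting from $g_0$, given by Theorem \ref{t-Simon}, satisfies $\cS_{g(t)}\ge\kappa$ for all $t\in(0,T]$. In particular, $g_0$ is a uniform limit of smooth metrics with scalar curvature at least $\kappa$.
\end{thm}

Let $\mathcal R_\kappa(M)$ be the class of continuous metrics which are uniform limits of smooth metrics with $\cS\ge\kappa$. By \cite[Corollary 1.6]{BG2019}, this is Burkhardt-Guim's class.

\begin{thm}\label{t-closed}
Suppose $g_k\in\mathcal R_{\kappa_k}(M)$, $\kappa_k\to\kappa$, and $g_k$ converges boundedly in measure to a continuous metric $g_0$. Then $g_0\in\mathcal R_\kappa(M)$.
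\end{thm}

For uniform convergence this is \cite[Theorem 1.7]{BG2019}. We also obtain a rigidity theorem of the kind proved in \cite{ShiTam}. Let $\sigma(M)$ be the Yamabe invariant of $M$.

\begin{thm}\label{t-Einstein}
Let $g_k$, $g_0$ and $\kappa$ be as in Theorem \ref{t-closed}.
\begin{enumerate}
\item[(i)] If $\kappa=\sigma(M)\le0$ and $g_0$ has unit volume, then $(M,g_0)$ is isometric, as a metric space, to $M$ with a smooth Einstein metric.
\item[(ii)] If $M$ is a torus and $\kappa=0$, then $(M,g_0)$ is isometric, as a metric space, to a flat torus.
\end{enumerate}
\end{thm}

There are two obstacles to proving Theorem \ref{t-main}. When $\Lambda$ is large, the existence theory for the flow gives no time of existence for the $g_k$ which is independent of $k$. Also, when $g_0$ is only continuous, no fixed expansion at a point detects its curvature. A test at scale $r$ has an error of the order of the squared oscillation of $g_0$ divided by $r^2$, and this need not stay bounded as $r\to0$.

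Our plan is the one of \cite{ShiTam}. We consider the flow of the singular metric $g_0$, and show that a monotone integral of $\cS_{g(t)}-\kappa$ cannot remain negative as $t\to0$. In \cite{ShiTam} the error is located near the singular set, and the curvature is integrable in time. Here the error is spread over $M$, and the curvature is only $o(1/t)$. We measure the error by an \emph{excess} $\beta(x,r)$, which is the $L^2$ distance from $g_0$ to a flat metric at scale $r$ in the best coordinates. The main estimate, Proposition \ref{p-key}, bounds the excess at $N$ smaller scales by
$$r^2\big(\cS_{g(r^2)}(x)-\kappa\big)+C\beta(x,r)^2,$$
with constants independent of $N$. If the monotone integral is negative, this estimate both keeps the averaged excess from being small and forces it to decay.

Several tools come from earlier work. We use Witten's deformation of $d+d^*$ \cite{Witten}, with a boundary condition of the type used by Lott \cite{Lott} and by Cecchini and Zeidler \cite{CZ}. The gradient term in the Lichnerowicz formula is used to measure flatness, as by Bray and Finster \cite{BF}. Evolving coordinate functions by the heat equation along a Ricci flow appears in Deruelle, Schulze and Simon \cite{DSS}, and a comparison of linearized scalar curvature along the flow, with quadratic error, appears in \cite{BG2022}. We also use the rigidity estimates of John \cite{John} and of Friesecke, James and M\"uller \cite{FJM}, and the $L^2$ case of Dorronsoro's estimate for affine approximation \cite{Dorronsoro}.

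Section \ref{s-examples} contains an example. Section \ref{s-flow} collects estimates for the flow. In section \ref{s-charts} we define the excess and compute $\cS_{g(t)}$ in almost isometric charts. In section \ref{s-Dirac} we construct a coframe from the Dirac operator of $g_k$, and in section \ref{s-decay} we use it to prove the main estimate. The theorems are proved in section \ref{s-proofs}. We write $g_e$ for the Euclidean metric and $B_r$ for the Euclidean ball of radius $r$ about the origin, and we sum over repeated indices.

\section{an example of convergence in measure}\label{s-examples}

The following example shows that the hypotheses of Theorem \ref{t-main} allow a large distance between $g_k$ and $g_0$, and give no control of the modulus of continuity of $g_0$. It is not used later.

\begin{prop}
Let $A>0$ and let $\vartheta$ be a modulus of continuity. There are smooth metrics $g_k$ on $\mathbb S^n$ with $\cS_{g_k}>0$, converging boundedly in measure to a continuous metric $g_0$, such that $\sup|g_k-g_0|_{g_0}\ge A$ for large $k$, and no multiple of $\vartheta$ is a modulus of continuity for $g_0$ on any open set.
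\end{prop}

\begin{proof}
Let $g_*$ be the round metric, let $\mathcal Y=-\frac{4(n-1)}{n-2}\Delta+n(n-1)$, and let $G_p>0$ be the Green's function of $\mathcal Y$ with pole $p$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth and concave, with $\zeta(0)=0$ and $\zeta=1$ on $[1,\infty)$. Then $v_{p,j}=\zeta(G_p/j)$ is smooth, and $\mathcal Yv_{p,j}\ge0$ because $\zeta''\le0$ and $\zeta(s)\ge s\zeta'(s)$. Also $v_{p,j}(p)=1$, and $v_{p,j}\to0$ away from $p$ as $j\to\infty$.

Take a dense sequence $p_i$. We define $u_k=1+\sum_{i\le k}4^{-i}v_{p_i,j_i}$ inductively. Choose $q_i\ne p_i$ within distance $1/i$ of $p_i$ so that $\vartheta(d(p_i,q_i))\le8^{-i}$ and $|u_{i-1}(p_i)-u_{i-1}(q_i)|\le4^{-i}/6$. Then choose $j_i$ with $v_{p_i,j_i}(q_i)\le1/6$. The uniform limit $u$ of the $u_k$ satisfies $u(p_i)-u(q_i)\ge4^{-i}/3$. Now take $g_0=u^{4/(n-2)}g_*$ and $g_k=(u_k+A'v_{p_1,k})^{4/(n-2)}g_*$, with $A'$ large.
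\end{proof}

\section{estimates for the Ricci-DeTurck flow}\label{s-flow}

Let $\fb$ be a smooth metric on $M$, with connection $\widetilde\nabla$ and Christoffel symbols $\widetilde\Gamma$. The Ricci-DeTurck flow with background $\fb$ is
\begin{equation}\label{e-flow}
\p_tg=-2\Ric+\mathcal L_Wg,\qquad W^k=g^{ij}\big(\Gamma_{ij}^k-\widetilde\Gamma^k_{ij}\big).
\end{equation}
Its pullback by the flow of $-W$ is a Ricci flow. We use the following result of \cite{Simon}.

\begin{thm}[Simon]\label{t-Simon}
There is $\e(n)>0$ with the following property. If $g_0$ is a continuous metric on $M$ with $(1+\e(n))^{-1}\fb\le g_0\le(1+\e(n))\fb$, then \eqref{e-flow} has a smooth solution $g(t)$ on $M\times(0,T]$ for some $T>0$, such that $g(t)\to g_0$ uniformly as $t\to0$, and
$$\tfrac12\fb\le g(t)\le2\fb,\qquad|\widetilde\nabla^jg(t)|\le A_jt^{-j/2}\quad(j\ge1).$$
\end{thm}

Every continuous metric admits such a $\fb$. We fix $g_0$, $\fb$ and $g(t)$, and write $\cS(x,t)$ for $\cS_{g(t)}(x)$. The distance $d$ and the balls $B(x,r)$ in $M$ are those of $g_0$.

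\begin{lma}\label{l-small}
For each $j\ge1$, $t^{j/2}\sup|\widetilde\nabla^jg(t)|\to0$ as $t\to0$.
\end{lma}

\begin{proof}
Take $\fb$-normal coordinates at any point and rescale them by $\sqrt t$. On the unit ball, the components of $g(t)$ differ from constants by $o(1)$, because $g_0$ is uniformly continuous and $g(t)\to g_0$ uniformly. Their derivatives of every order are bounded. The lemma follows by interpolation.
\end{proof}

Let $t_1\in(0,T]$ and let $K(\cdot,t_1)$ be a smooth positive function. Extend it to a positive solution on $M\times(0,t_1]$ of
$$\p_tK=-\Delta K+\cS K+\la W,\nabla K\ra.$$
After the pullback, this is the conjugate heat equation \cite{Perelman}.

\begin{lma}\label{l-K}
\begin{enumerate}
\item[(i)] For any constant $\kappa$, the function $m(t)=\int_M(\cS-\kappa)K\,dv_{g(t)}$ is nondecreasing.
\item[(ii)] Let $0<\theta<1$. As $t\to0$, $K(x',t')/K(x,t)\to1$ uniformly for $d(x,x')\le\sqrt t$ and $\theta t\le t'\le t$.
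\end{enumerate}
\end{lma}

\begin{proof}
Along the Ricci flow $(\p_t-\Delta)\cS=2|\Ric|^2$. Hence $m'=2\int|\Ric|^2K\,dv$, which proves (i).

Let $f=-\log K$, so that
\begin{equation}\label{e-f}
\p_tf=-\Delta f+|\nabla f|^2-\cS+\la W,\nabla f\ra.
\end{equation}
After the pullback the last term is absent, and the Bochner formula gives
$$(-\p_t-\Delta)|\nabla f|^2\le-2\la\nabla f,\nabla|\nabla f|^2\ra-4\Ric(\nabla f,\nabla f)+2\la\nabla f,\nabla\cS\ra.$$
By Lemma \ref{l-small}, $t|\Rm|$, $t^{3/2}|\nabla\cS|$ and $t^{1/2}|W|$ are $o(1)$. By the maximum principle, $p(t)=\sqrt t\max|\nabla f|$ satisfies
$$-tp'\le-\big(\tfrac12-o(1)\big)p+o(1)$$
in the sense of difference quotients. Hence $p(t)\to0$ as $t\to0$. This controls the variation of $f$ in space.

Now let $\chi\ge0$ be a bump function at scale $\sqrt t$ about $x$, with $\int\chi\,dv_\fb=1$. Multiply \eqref{e-f} by $\chi$, and integrate the term $\Delta f$ by parts once. This gives $\frac d{dt'}\int\chi f\,dv_\fb=o(1/t)$ for $t'\in[\theta t,t]$. Since $\int\chi f(\cdot,t')\,dv_\fb=f(x,t')+o(1)$, part (ii) follows.
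\end{proof}

\section{approximation by almost isometric charts}\label{s-charts}

For an $n\times n$ matrix $A$ and a positive definite matrix $g$, let
$$[A]_g=\dist\big(Ag^{-1/2},SO(n)\big).$$
For a map $X$ from an oriented Riemannian $n$-manifold to $\R^n$, the function $[dX]_g$ does not depend on the oriented coordinates used. If $|g-g_e|\le\delta\le\frac12$, then each of $[A]_g$ and $\dist(A,SO(n))$ is at most twice the other plus $C\delta$. We use the weight
$$\omega(x)=(1+|x|)^{-n-5}.$$

Rigid motions are taken to preserve orientation. By \cite[Theorem 3.1]{FJM} and the Poincar\'e inequality, for any ball $B$ of radius $\varrho$ and any $X\in W^{1,2}(B;\R^n)$ there is a rigid motion $P$ with
\begin{equation}\label{e-FJM}
\int_B\big(|dX-dP|^2+\varrho^{-2}|X-P|^2\big)\le C(n)\int_B\dist^2(dX,SO(n)).
\end{equation}
If $\dist(dX,SO(n))\le\lambda$ on $B$, then also
\begin{equation}\label{e-John}
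\sup_B|X-P|\le C(n)\lambda\varrho.
\end{equation}
This is due to John \cite{John}. It also follows from \eqref{e-FJM} on smaller balls and the inequalities of John-Nirenberg and Morrey. Applying \eqref{e-John} on smaller balls, we see that if $\lambda$ is small, then $X$ is $2$-bi-Lipschitz on the concentric ball of radius $\varrho/3$.

We first show that a map which is almost isometric in $L^2$ can be replaced by one which is almost isometric everywhere.

\begin{lma}\label{l-trunc}
For each small $\lambda>0$ there is $\delta_0>0$ with the following property. Let $g$ be a continuous metric on $\R^n$ with $|g-g_e|\le\delta_0$. Let $X\in W^{1,2}(B_L;\R^n)$, and suppose
$$\beta^2:=L^{-4}+\int_{B_L}[dX]_g^2\,\omega\le\delta_0^2.$$
Then there is a smooth, orientation preserving, $2$-bi-Lipschitz diffeomorphism $Y$ of $\R^n$ with
$$[dY]_g\le\lambda,\qquad\int_{\R^n}[dY]_g^2\,\omega\le C(n)\beta^2.$$
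\end{lma}

\begin{proof}
Let $\tau$ be a small multiple of $\lambda$ and let $\delta_0=\tau^2$. Put $R=(\tau^4/\beta^2)^{1/5}$, so that $1\le R\le L/2$. For $1\le R'\le2R$, the mean of $[dX]_g^2$ on $B_{R'}$ is at most $C\beta^2R'^5\le C\tau^4$. Let $P$ be given by \eqref{e-FJM} on $B_{2R}$. Let $X_1=P+\chi(X-P)$, where $\chi$ is a standard cutoff function which is $1$ on $B_R$ and is supported in $B_{2R}$. Then $F=[dX_1]_g^2$ has mean at most $C\tau^4$ on $B_{R'}$ for every $R'\ge1$, and
$$\int_{\R^n}F\omega\le\beta^2+C\tau^4R^{-5}\le C\beta^2.$$

Let $U$ be the union of the open balls on which the mean of $F$ exceeds $\tau^2$. If $\tau$ is small, such a ball with center $z$ has radius less than $(1+|z|)/10$. So $\omega$ is comparable to a constant on the concentric ball of five times the radius. The Vitali covering lemma gives
$$\int_U\omega\le C\tau^{-2}\beta^2.$$
In particular $U\ne\R^n$.

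Take a Whitney decomposition of $U$ into cubes $Q_i$ of side $l_i$, with its partition of unity $\phi_i$. Let $D_i$ be the ball of radius $Cl_i$ with the same center as $Q_i$. We take $C$ so large that $D_i$ contains the neighboring cubes and meets $\R^n\setminus U$. Then the mean of $F$ on $D_i$ is at most $\tau^2$. Let $P_i$ be given by \eqref{e-FJM} for $X_1$ on $D_i$. For neighboring cubes, $|P_i-P_j|\le C\tau l_i$ and $|dP_i-dP_j|\le C\tau$ on $D_i$. Define
$$X_2=X_1+\sum_i\phi_i(P_i-X_1).$$
By \eqref{e-FJM} and bounded overlap, the sum converges in $W^{1,2}_{\rm loc}$. Outside $U$ we have $dX_2=dX_1$ and $F\le\tau^2$ almost everywhere. In $U$ we have $X_2=\sum\phi_iP_i$, so $|dX_2-dP_i|\le C\tau$ on $Q_i$. Therefore $[dX_2]_g\le C\tau$ almost everywhere, and
$$\int[dX_2]_g^2\,\omega\le\int F\omega+C\tau^2\int_U\omega\le C\beta^2.$$

Let $Y$ be a mollification of $X_2$ at a very small scale. By \eqref{e-FJM} on balls of that scale, $[dY]_g\le C\tau\le\lambda$. The integral bound persists by dominated convergence. Finally, $Y$ is a $2$-bi-Lipschitz local diffeomorphism of $\R^n$, and hence a diffeomorphism.
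\end{proof}

We return to $M$. From now on $\kappa$ and $\Lambda$ are fixed. Unless stated otherwise, $C$ denotes a constant depending only on $n$, $\Lambda$, $\fb$ and the $A_j$. It is important that $C$ does not depend on the numbers $\delta$, $\rho$, $r$ and $N$ below.

Let $\delta>0$ be small. For $x\in M$, take $\fb$-normal coordinates at $x$ and compose them with a linear map so that $g_0(x)=g_e$. There is $\rho\in(0,1]$, independent of $x$, with $\rho^2|\kappa|\le1$, such that these coordinates are defined on $B_{20\rho}$ and satisfy $|g_0-g_e|\le\delta/2$ there.

\begin{definition}
For $x\in M$ and $0<r\le\rho$, the \emph{excess} $\beta(x,r)>0$ is defined by
$$\beta(x,r)^2=\Big(\frac r\rho\Big)^4+\inf_X\ r^{-n}\int_{B(x,2\rho)}[dX]_{g_0}^2\Big(1+\frac{d(x,\cdot)}r\Big)^{-n-5}dv_{g_0},$$
where $X$ ranges over $W^{1,2}(M;\R^n)$.
\end{definition}

The infimum does not depend on the orientation of $B(x,2\rho)$. It is upper semicontinuous in $x$, and hence measurable. Taking $X$ to be the coordinate map, we get $\beta(x,r)\le C\delta$ for $r\le\rho\sqrt\delta$.

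Fix $x$ and a small $r$, and put
$$L=\rho/r,\qquad\beta=\beta(x,r).$$
Rescale the coordinates by $r$ and the metrics by $r^{-2}$. Extend the rescaled $g_0$ from $B_{10L}$ to a continuous metric $g$ on $\R^n$ with $|g-g_e|\le\delta$. Let $\lambda>0$ be small, and let $\delta\le\lambda$ be small depending on $\lambda$. Apply Lemma \ref{l-trunc} to an almost minimizing $X$. We obtain a chart $Y$, which we may translate so that $Y(0)=0$. Then $h=Y_*g-g_e$ satisfies
\begin{equation}\label{e-h}
|h|\le C\lambda,\qquad\int_{\R^n}|h|^2\omega\le C\beta^2,\qquad L^{-4}+(r^2\kappa)^2\le2\beta^2.
\end{equation}
These bounds persist under a further translation of $Y$ of length at most $1$.

Let $\mathcal Ph=\p_i\p_jh_{ij}-\Delta\tr h$ be the linearized scalar curvature at $g_e$. Its Gaussian average is
$$\ell(h)=\int_{\R^n}h_{ij}\big(\p_i\p_j\mathcal G-\delta_{ij}\Delta\mathcal G\big),\qquad\mathcal G=(4\pi)^{-n/2}e^{-|\cdot|^2/4}.$$

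\begin{lma}\label{l-expand}
Suppose $\lambda$ is small, depending only on $n$, $\fb$ and the $A_j$, and $r$ is small, independently of $x$. Then after a translation of $Y$ we have $|Y(0)|\le\frac12$ and
$$\big|r^2\cS(x,r^2)-\ell(h)\big|\le C\beta^2.$$
\end{lma}

\begin{proof}
In this proof $g(t)$ denotes the rescaled flow $r^{-2}g(r^2t)$, $0<t\le1$. If $r$ is small, then $|g(t)-g_e|\le\delta$ on $B_{10L}$.

\emph{Step 1: evolving the chart.} Let $0<s<\frac18$. Multiply $Y$ by a cutoff function which is $1$ on $B_{5L}$ and is supported in $B_{10L}$, and regard the result as a map on $M$. With this initial value at time $s$, solve
$$\p_tX=\Delta_{g(t)}X+\la W,\nabla X\ra=g^{ij}\big(\p_i\p_jX-\widetilde\Gamma_{ij}^k\p_kX\big)$$
on $M\times[s,1]$. In the rescaled coordinates $|\widetilde\Gamma|\le Cr$. By the maximum principle $|X|\le CL$.

Fix $z\in B_{4L}$ and $t\in(s,1]$, and let $\varrho=\sqrt{t-s}$. Apply \eqref{e-John} to $Y$ on the ball of radius $\lambda^{-1/2}\varrho$ about $z$, and use the Lipschitz bound outside this ball. We get a rigid motion $P$ with
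$$|Y-P|\le C\sqrt\lambda\big(\varrho+\varrho^{-1}|\cdot-z|^2\big)\quad\text{on }\R^n.$$
On $\{|\cdot-z|\le L\}\times[s,t]$, with time variable $t'$, compare the components of $\pm(X-P)$ with the barrier
$$C\sqrt\lambda\Big(\varrho+\frac{|\cdot-z|^2+C(t'-s)}\varrho\Big)+Cr(t'-s).$$
It dominates on the lateral boundary because $L$ is large. Hence $|X-P|\le C(\sqrt\lambda+r)\varrho$ on $\{|\cdot-z|\le\varrho\}\times[s,t]$. On the second half of this time interval $|\p g|\le C/\varrho$. So the interior gradient estimate gives
$$|dX-dP|(z,t)\le C(\sqrt\lambda+r).$$
Taking $z=0$, we also get $|X(0,t)|\le\frac12$.

Thus $X(\cdot,t)$ embeds $B_{4L/3}$, and the image contains $B_{L/2}$. On $B_{L/2}\times[s,1]$ write $X(t)_*g(t)=g_e+H(t)=G(t)$. Then $|H|\le C(\sqrt\lambda+r)$. After the pullback to the Ricci flow, $X$ solves the heat equation. Therefore $G$ solves \eqref{e-flow} with background $g_e$, that is,
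\begin{equation}\label{e-H}
\p_tH=G^{ij}\p_i\p_jH+G^{-1}*G^{-1}*\p H*\p H.
\end{equation}
As $s\to0$, $H(s)\to h$ uniformly on $B_{L/2}$. We take $s$ so small that $\int_{B_{L/2}}|H(s)|^2\omega\le C\beta^2$.

\emph{Step 2: $L^2$ estimates.} Since $|H|$ is small, \eqref{e-H} gives
$$(\p_t-G^{ij}\p_i\p_j)|H|^2\le-|\p H|^2.$$
Multiply by $\chi^2\omega$, where $\chi$ is a cutoff function which is $1$ on $B_{L/4}$ and is supported in $B_{L/2}$. Integrating by parts and using $|D\omega|\le C\omega$, we get
$$\frac d{dt}\int\chi^2\omega|H|^2+\frac12\int\chi^2\omega|\p H|^2\le C\int\chi^2\omega|H|^2+CL^{-4}.$$
Hence
\begin{equation}\label{e-energy}
\sup_{s\le t\le1}\int_{B_{L/4}}|H|^2\omega+\int_s^1\int_{B_{L/4}}|\p H|^2\omega\le C\beta^2.
\end{equation}
For $t\ge\frac14$, the derivatives of $X$ and $g$, and hence of $H$, are bounded on bounded sets by Theorem \ref{t-Simon} and Schauder estimates. So \eqref{e-H} can be regarded there as a homogeneous linear system for $H$ with controlled coefficients. Interior estimates and \eqref{e-energy} give
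\begin{equation}\label{e-point}
|\p^jH|\le C\beta\quad\text{on }B_2\times[\tfrac12,1],\quad0\le j\le4.
\end{equation}

\emph{Step 3: Duhamel's formula.} Write \eqref{e-H} as $(\p_t-\Delta)H=\mathcal Q$, where
$$\mathcal Q=\p_i\mathcal Q^i+\mathcal Q^0,\qquad|\mathcal Q^i|\le C|H||\p H|,\qquad|\mathcal Q^0|\le C|\p H|^2.$$
Then $(\p_t-\Delta)\mathcal PH=\mathcal P\mathcal Q$. Let $y=X(0,1)$. We represent $\mathcal PH(y,1)$ by the Euclidean heat kernel $\mathcal G_{1-t}(\cdot-y)$, multiplied by a cutoff function $\chi_1$ which is $1$ on $B_{L/8}$ and is supported in $B_{L/4}$.

Split the source term by a partition of unity into two parts. One is supported in $B_2\times(\frac12,1]$, and the other vanishes on $B_{3/2}\times[\frac34,1]$. The first part contributes $O(\beta^2)$ by \eqref{e-point}. In the second part, move all derivatives outside $\mathcal Q^i$ and $\mathcal Q^0$ onto the kernel and the cutoff functions. On its support the kernel and its derivatives are at most $C\omega$, so this part contributes $O(\beta^2)$ by \eqref{e-energy}. The linear terms which contain derivatives of $\chi_1$ are $O(e^{-cL^2})$. Thus
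$$\mathcal PH(y,1)=\int\chi_1\,H_{ij}(s)\,(\p_i\p_j-\delta_{ij}\Delta)\mathcal G_{1-s}(\cdot-y)+O(\beta^2).$$
On the other hand, by \eqref{e-point},
$$r^2\cS(x,r^2)=\cS_{G(1)}(y)=\mathcal PH(y,1)+O(\beta^2).$$
Let $s\to0$ along a sequence for which $y$ converges to some $y_0$. Then $|y_0|\le\frac12$, and the lemma holds with $Y-y_0$ in place of $Y$.
\end{proof}

\section{a coframe from the Dirac operator}\label{s-Dirac}

This section is local, and it is the only place where the curvature of the $g_k$ is used. We identify a matrix valued function $\mathbf e$ with the $n$-tuple of $1$-forms given by its rows, and $d\mathbf e$ denotes their exterior derivatives.

\begin{prop}\label{p-coframe}
There are positive constants $\lambda_0$, $C_1$ and $C$, depending only on $n$ and $\Lambda$, with the following property. Let $g=g_e+h$ be a continuous metric on $\R^n$, let $L\ge10$, and suppose that $\kappa_0$ and $\beta>0$ satisfy
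$$|h|\le\lambda_0,\qquad\int|h|^2\omega+\kappa_0^2+L^{-4}\le\beta^2\le\lambda_0^2.$$
Suppose $g_k$ are smooth metrics on $\overline B_L$ with $\Lambda^{-1}g_e\le g_k\le\Lambda g_e$ and $\cS_{g_k}\ge\kappa_0$, which converge to $g$ in measure on $B_L$. Then
$$\e^2:=\ell(h)-\kappa_0+C_1\beta^2\ge\beta^2,$$
and there is a Lipschitz matrix valued function $\mathbf e$ on $B_4$ such that
\begin{equation}\label{e-coframe}
|\mathbf e|\le C,\qquad\int_{B_4}\big(|\mathbf e-I|^2+|d\mathbf e|^2\big)\le C\e^2,\qquad\int_{B_4}[\mathbf e]_g^2\le C\e^{\frac{2n}{n-2}}.
\end{equation}
\end{prop}

We need some preparation. On $B_L$ let
$$\varphi=\frac{|x|^2}{8(1-|x|^2/L^2)},\qquad w=e^{-2\varphi},\qquad\Theta=1+|D\varphi|,$$
and extend $w$ by zero. With $z=|x|^2/L^2$ we have
$$D\varphi=\frac x{4(1-z)^2},\qquad D^2\varphi=\frac{g_e}{4(1-z)^2}+\frac{x\otimes x}{L^2(1-z)^3}.$$
So $\Theta\to\infty$ at $\p B_L$. Considering $z\le\frac12$ and $z\ge\frac12$ separately, we find that, uniformly in $L\ge10$,
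\begin{equation}\label{e-weight}
\begin{gathered}
D^2\varphi\ge\tfrac14g_e,\qquad|D^2\varphi|\le C\Theta^{3/2},\qquad\Theta^4w\le C\omega,\\
\big|D^j(w-e^{-|x|^2/4})\big|\le CL^{-2}\omega\quad(0\le j\le2).
\end{gathered}
\end{equation}

\begin{lma}\label{l-Poincare}
Suppose $\int(|dv|^2+\Theta^2v^2)w<\infty$, and let $A=\int vw/\int w$. Then
\begin{gather}
-2\int v\la dv,d\varphi\ra w=\int\big(\Delta\varphi-2|D\varphi|^2\big)v^2w,\label{e-parts}\\
\int\Theta^2(v-A)^2w\le C(n)\int|dv|^2w.\label{e-Poincare}
\end{gather}
\end{lma}

\begin{proof}
The identity is an integration by parts. It is justified by cutoff functions near $\p B_L$ whose gradients are at most $C\Theta$. By the Schwarz inequality it implies
$$\int(|D\varphi|^2-\Delta\varphi)v^2w\le\int|dv|^2w.$$
By \eqref{e-weight}, $|D\varphi|^2-\Delta\varphi\ge\frac14\Theta^2-C$. Apply this to $v-A$. Since $\varphi$ is uniformly convex, the Brascamp-Lieb inequality \cite{BL} gives $\int(v-A)^2w\le2\int|dv|^2w$, and \eqref{e-Poincare} follows.
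\end{proof}

On $\mathbb E=\bigwedge^*\R^n$ let
$$c_i=dx^i\wedge{}-\iota_{\p_i},\qquad\hat c_i=dx^i\wedge{}+\iota_{\p_i}.$$
The $c_i$ are skew, the $\hat c_i$ are symmetric, and
$$c_ic_j+c_jc_i=-2\delta_{ij},\qquad\hat c_i\hat c_j+\hat c_j\hat c_i=2\delta_{ij},\qquad c_i\hat c_j+\hat c_jc_i=0.$$
For $\psi\in\mathbb E$, let $\psi^\perp$ be its part of positive degree. For any metric $g$ on $B_L$ put
$$E_i=g^{-1/2}\p_i,\qquad J=\sqrt{\det g},\qquad a=Jg^{-1},\qquad\mathcal H_g=E_i(\p_j\varphi)\,c_i\hat c_j.$$
The endomorphism $\mathcal H_g$ is symmetric. Let $\mu_g(x)$ be the lowest eigenvalue of the quadratic form $\la\mathcal H_g\psi,\psi\ra-\frac14|\psi^\perp|^2$ on $\mathbb E$. It depends continuously on $g(x)$ and involves no derivatives of $g$. For a function $u$ on a ball in $B_L$, define
$$Q_g(u)=\int\Big(a(du,du)+J\big(\tfrac14\kappa_0+|D\varphi|^2+\mu_g\big)u^2\Big)dx,$$
where the integral is over the domain of $u$.

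If $g$ is smooth, we give the trivial bundle $\mathbb E$ the Clifford multiplication $c(E_i)=c_i$ and the connection
$$\nabla_X=X+\tfrac14g(\nabla^g_XE_j,E_l)\,c_jc_l.$$
This is a metric connection which is compatible with $c$, and the $\hat c_j$ are parallel.

\begin{lma}\label{l-index}
Let $g$ be smooth on $\overline B_L$ with $\cS_g\ge\kappa_0$. For every $L'<L$ sufficiently close to $L$, there is a smooth nonzero $\psi:\overline B_{L'}\to\mathbb E$ with
$$Q_g(|\psi|)+\int_{B_{L'}}\Big(|\nabla\psi|_g^2-\big|d|\psi|\big|_g^2+\tfrac14|\psi^\perp|^2\Big)dv_g\le0.$$
\end{lma}

\begin{proof}
Let $\mathcal D=c_i\nabla_{E_i}+(\p_j\varphi)\hat c_j$. The first term is the spin Dirac operator of $g$ with coefficients in a flat bundle. By the Lichnerowicz formula,
\begin{equation}\label{e-Lich}
\mathcal D^2=\nabla^*\nabla+\tfrac14\cS_g+|D\varphi|^2+\mathcal H_g.
\end{equation}
On $\p B_{L'}$ let $\nu$ be the outward $g$-unit normal, and let $\gamma=c(\nu)\,|x|^{-1}x^j\hat c_j$. This is a symmetric involution which preserves the parity of forms. It anticommutes with $c(\nu)$ and commutes with $c(X)$ for tangential $X$. Hence $\gamma\psi=-\psi$ is a self-adjoint local elliptic boundary condition for $\mathcal D$, see \cite{BB,CZ}.

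Consider the index of $\mathcal D$ from even to odd forms under this condition. It is unchanged if we remove the term of order zero and deform $g$ to $g_e$. We then obtain $d+d^*$ with the absolute boundary condition $\iota_\nu\psi=0$. Its index is the Euler characteristic of the ball, which is $1$. So there is a smooth $\psi\ne0$ with $\mathcal D\psi=0$ and $\gamma\psi=-\psi$.

Let $X_b$ be a local orthonormal frame of the boundary, and put $\mathcal A=c(\nu)c(X_b)\nabla_{X_b}$. Multiplying $\mathcal D\psi=0$ by $c(\nu)$ gives
$$\nabla_\nu\psi=\mathcal A\psi-|D\varphi|\psi\quad\text{on }\p B_{L'}.$$
Differentiate $\psi=-\gamma\psi$ along the boundary. Since $\gamma$ anticommutes with $c(\nu)c(X_b)$, we get
$$2\la\mathcal A\psi,\psi\ra=-\big\la c(\nu)c(X_b)(\nabla_{X_b}\gamma)\psi,\psi\big\ra.$$
Thus $|\la\mathcal A\psi,\psi\ra|\le C(g)|\psi|^2$, where $C(g)$ stays bounded as $L'\to L$. Since $|D\varphi|\to\infty$, we have $\la\nabla_\nu\psi,\psi\ra\le0$ on $\p B_{L'}$ when $L'$ is close to $L$. Now pair \eqref{e-Lich} with $\psi$, integrate by parts, and use $\la\mathcal H_g\psi,\psi\ra\ge\mu_g|\psi|^2+\frac14|\psi^\perp|^2$.
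\end{proof}

\begin{proof}[Proof of Proposition \ref{p-coframe}]
\emph{Step 1: passing to the limit.} Apply Lemma \ref{l-index} to $g_k$, with radii $L_k\to L$. Normalize the resulting $\psi_k$ so that $u_k=|\psi_k|$ satisfies $\int u_k^2\,dx=\int w$. Since $|\mu_{g_k}|\le C\Theta^{3/2}$, the potential in $Q_{g_k}$ is at least $c\,\Theta^2-C$. By Kato's inequality $Q_{g_k}(u_k)\le0$, and therefore
$$\int\big(|du_k|^2+\Theta^2u_k^2\big)\le C.$$
Extend $u_k$ by zero to $B_L$. Since $\Theta\to\infty$ at the boundary, a subsequence converges to some $u\ge0$ in $L^2(B_L)$, almost everywhere, and weakly in $W^{1,2}_{\rm loc}$. We have $\int u^2=\int w$ and $\int(|du|^2+\Theta^2u^2)<\infty$. We may assume that $g_k\to g$ almost everywhere.

By dominated convergence, $a_k\,du\to a\,du$ in $L^2$. Hence on each smaller ball,
$$\int a_k(du_k,du_k)=\int a(du,du)+\int a_k\big(d(u_k-u),d(u_k-u)\big)+o(1).$$
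Fatou's lemma applies to the potential terms, after adding $Cu_k^2$. So Lemma \ref{l-index} gives
\begin{equation}\label{e-limit}
Q_g(u)+c\limsup_{k\to\infty}Z_k\le0,
\end{equation}
where $c=c(n,\Lambda)>0$ and
$$Z_k=\int_{B_4}\Big(|\nabla\psi_k|_{g_k}^2-|du_k|_{g_k}^2+|\psi_k^\perp|^2+|d(u_k-u)|^2\Big)dx\ge0.$$

\emph{Step 2: expansion of $Q_g$.} Note that $c_i\hat c_i=2\,dx^i\wedge\iota_{\p_i}-1$ for each fixed $i$. Diagonalizing $D^2\varphi$ at a point, we see that $1\in\mathbb E$ is an eigenvector of $\mathcal H_{g_e}$ with eigenvalue $-\Delta\varphi$, and that the other eigenvalues are larger by at least $\frac12$. After subtracting $\frac14|\psi^\perp|^2$, a gap of $\frac14$ remains. Moreover,
$$|\mathcal H_g-\mathcal H_{g_e}|\le C|h|\Theta^{3/2},\qquad\la\mathcal H_g1,1\ra=-\tr(g^{-1/2}D^2\varphi).$$
In the presence of such a gap, a symmetric perturbation $\mathcal E$ of any size changes the lowest eigenvalue by $\la\mathcal E1,1\ra+O(|\mathcal E|^2)$. Hence
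\begin{equation}\label{e-mu}
|\mu_g+\Delta\varphi|\le C|h|\Theta^{3/2},\qquad\mu_g+\Delta\varphi=\tfrac12\la h,D^2\varphi\ra+O(|h|^2\Theta^3).
\end{equation}

Write $u=e^{-\varphi}v$. By \eqref{e-parts},
$$Q_g(u)=\int\Big(a(dv,dv)-2v\,(a-I)(dv,d\varphi)+Pv^2\Big)w,$$
where
$$P=(a-I)(d\varphi,d\varphi)+(J-1)\big(|D\varphi|^2-\Delta\varphi\big)+J(\mu_g+\Delta\varphi)+\tfrac14\kappa_0J.$$
We have $a-I=-h+\frac12(\tr h)I+O(|h|^2)$ and $J-1=\frac12\tr h+O(|h|^2)$. With \eqref{e-mu}, this gives $|P|\le C(|h|+|\kappa_0|)\Theta^2$ and
\begin{align*}
P-\tfrac14\kappa_0J&=-h(D\varphi,D\varphi)+\big(|D\varphi|^2-\tfrac12\Delta\varphi\big)\tr h+\tfrac12\la h,D^2\varphi\ra+O(|h|^2\Theta^3)\\
&=-\frac1{4w}\big\la h,D^2w-(\Delta w)g_e\big\ra+O(|h|^2\Theta^3).
\end{align*}
By \eqref{e-weight} and the hypothesis on $\beta$,
$$\int P^2w\le C\beta^2,\qquad\int Pw=\tfrac14(4\pi)^{n/2}\big(\kappa_0-\ell(h)\big)+O(\beta^2).$$

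Let $A$ be the $w$-mean of $v$ and let $\mathcal I=\int|dv|^2w$. Our normalization gives $0\le A\le1$. Write $v=A+(v-A)$ and use \eqref{e-Poincare}. We obtain
\begin{gather*}
\Big|\int v\,(a-I)(dv,d\varphi)\,w\Big|\le CA\beta\,\mathcal I^{1/2}+C\lambda_0\mathcal I,\\
\int Pv^2w\ge A^2\int Pw-CA\beta\,\mathcal I^{1/2}-C\lambda_0\mathcal I.
\end{gather*}
So if $\lambda_0$ is small, there is $C_0=C_0(n)$ with
$$Q_g(u)\ge\tfrac12\mathcal I-\tfrac14(4\pi)^{n/2}A^2\big(\ell(h)-\kappa_0+C_0\beta^2\big).$$
By \eqref{e-limit}, $Q_g(u)\le0$. If $A=0$, then $\mathcal I=0$ and $v=0$, which is impossible. Hence $\ell(h)-\kappa_0+C_0\beta^2\ge0$. Put $C_1=C_0+1$. Then $\e\ge\beta$, and
$$\mathcal I+\limsup_{k\to\infty}Z_k\le C\e^2.$$
The normalization and \eqref{e-Poincare} give $1-A^2\le C\mathcal I$. So $\int(v-1)^2w\le C\e^2$.

\emph{Step 3: the coframe.} Let $\eta=e^\varphi\psi_k$ on $B_4$. We have
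$$|\nabla\eta|^2-\big|d|\eta|\big|^2=e^{2\varphi}\big(|\nabla\psi_k|^2-|du_k|^2\big).$$
Since $\e>0$, we can fix $k$ so large that
\begin{equation}\label{e-eta}
\int_{B_4}\Big(|\nabla\eta|^2+|\eta^\perp|^2+(|\eta|-1)^2\Big)\le C\e^2,\qquad\int_{B_4}|g_k-g|^2\le\e^{\frac{2n}{n-2}}.
\end{equation}
Let $\bar\eta=\eta/\max\{1,|\eta|/2\}$ and $q=\min_\pm|\bar\eta\mp1|$. Then $|\bar\eta|\le2$, $|\nabla\bar\eta|\le|\nabla\eta|$, and $\int_{B_4}q^2\le C\e^2$. Define $1$-forms
$$\alpha^j(X)=\la c(X)\bar\eta,\hat c_j\bar\eta\ra,\qquad1\le j\le n.$$
They are bounded, and $\alpha^j(E_i)=\delta_{ij}+O(q)$. Since the $\hat c_j$ are parallel, $|\nabla^{g_k}\alpha^j|\le C|\nabla\eta|$. Consider the functions
$$G^{ij}=\la\alpha^i,\alpha^j\ra_{g_k},\qquad\varpi=(\alpha^1\wedge\dots\wedge\alpha^n)/dv_{g_k}.$$
They satisfy
$$|G-I|+|\varpi-1|\le Cq,\qquad|dG|+|d\varpi|\le C|\nabla\eta|.$$
By \eqref{e-eta} and the Sobolev inequality, the set $\Omega\subset B_4$ where $|G-I|+|\varpi-1|>\frac12$ has measure at most $C\e^{2n/(n-2)}$.

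Let $\Xi$ be a fixed smooth compactly supported function on symmetric matrices, with $\Xi(G)=G^{-1/2}$ for $|G-I|\le\frac12$. Put $\mathbf e=\Xi(G)\alpha$. Then
$$|\mathbf e|\le C,\qquad|d\mathbf e|\le C|\nabla\eta|,\qquad|\mathbf e-I|\le C\big(q+|g_k-g_e|\big).$$
Outside $\Omega$, $\mathbf e$ is a positively oriented orthonormal coframe for $g_k$, so $[\mathbf e]_g\le C|g_k-g|$ there. Note that $\e^2\le C\beta$ is bounded. Together with \eqref{e-eta}, these estimates prove \eqref{e-coframe}.
\end{proof}

\section{decay of the excess}\label{s-decay}

A coframe whose exterior derivative is in $L^2$ gives good charts at many small scales at once. The point of the next lemma is that $C$ does not depend on the number of scales.

\begin{lma}\label{l-scales}
Let $g=g_e+h$ be a continuous metric on $\R^n$ with $|h|\le\frac12$ and $\int|h|^2\omega\le\e^2$. Suppose $\mathbf e$ satisfies \eqref{e-coframe}. For $y\in B_1$ and $s>0$, let
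$$\beta_*(y,s)^2=\inf_{X\in W^{1,2}_{\rm loc}}\ s^{-n}\int_{\R^n}[dX]_g^2\ \omega\Big(\frac{x-y}s\Big)dx.$$
There is $C$, depending only on $n$ and the constant in \eqref{e-coframe}, such that for every $N$, if $\e$ is small enough depending on $N$ and these constants, then
$$\sum_{j=1}^N4^j\int_{B_1}\beta_*(y,2^{-j})^2\,dy\le C\e^2.$$
\end{lma}

\begin{proof}
Let $\chi$ be a cutoff function which is $1$ on $B_3$ and is supported in $B_4$. Take the Hodge decomposition on $\R^n$ of each row:
$$\chi(\mathbf e-I)=dU+\theta,\qquad d^*\theta=0.$$
Since $d\theta=d(\chi(\mathbf e-I))$, we have $\|dU\|_{L^2}+\|\theta\|_{W^{1,2}}\le C\e$.

Let $s=2^{-j}$ with $1\le j\le N$, and let $\theta_s$ be the mollification of $\theta$ at scale $s$ by a fixed smooth radial kernel $\phi$ of compact support. Put
$$T_y(x)=\theta_s(y)+D\theta_s(y)(x-y),\qquad p(y)=|\theta_s(y)|+|D\theta_s(y)|.$$
Then $\int p^2\le C\e^2$ and $p\le C_N\e$. Here and below $C_N$ may depend on $N$.

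We can write $T_y=dq_y+S_y$, where $q_y$ is a polynomial map of degree at most two with $q_y(y)=0$, and $S_y$ takes values in skew matrices. Both have coefficients bounded by $Cp(y)$. Indeed, the constant part of $T_y$ is exact. For the linear part, let $t_{abc}$ be the symmetrization of $\p_c(\theta_s)_{ab}(y)$ in $a$ and $b$, and take
$$\p_b\p_c(q_y)_a=t_{abc}+t_{acb}-t_{bca}.$$

We use the competitor $X=x+U+\chi q_y$. On $B_3$,
\begin{align*}
dX&=\mathbf e-S_y+(T_y-\theta)\\
&=\exp(-S_y)\,\mathbf e+(T_y-\theta)+O\big(|S_y||\mathbf e-I|+|S_y|^2\big).
\end{align*}
Since $\exp(-S_y)\in SO(n)$, it follows that
$$[dX]_g\le[\mathbf e]_g+C|\theta-T_y|+C_N\big(\e|\mathbf e-I|+\e^2\big)\quad\text{on }B_3.$$
By \eqref{e-coframe}, the first and last terms on the right contribute at most $C_N(\e^{2n/(n-2)}+\e^4)$ to the sum in the lemma. This is at most $\e^2$ if $\e$ is small.

For the middle term we use Plancherel's theorem in $y$. We have $\hat\phi(\xi)=1+O(|\xi|^2)$, the function $(1+|\xi|)\hat\phi(\xi)$ is bounded, and $\int|z|^4\omega<\infty$. Hence
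\begin{align*}
\int\!\!\int|\theta-T_y|^2(y+sz)\,\omega(z)\,dz\,dy
&=C\int|\hat\theta(\xi)|^2\int\big|e^{is\xi\cdot z}-\hat\phi(s\xi)(1+is\xi\cdot z)\big|^2\omega(z)\,dz\,d\xi\\
&\le C\int|\hat\theta(\xi)|^2\min\{1,|s\xi|^4\}\,d\xi.
\end{align*}
Since $\sum_j4^j\min\{1,|2^{-j}\xi|^4\}\le C|\xi|^2$, the total contribution is at most $C\|D\theta\|^2_{L^2}\le C\e^2$.

Outside $B_3$ we have
$$[dX]_g\le C\big(|h|+|dU|+p(y)\mathbf 1_{B_4}\big),\qquad s^{-n}\omega\Big(\frac{x-y}s\Big)\le Cs^5\omega(x).$$
This region contributes at most $C\e^2\sum_j4^j2^{-5j}\le C\e^2$.
\end{proof}

We now combine the last three sections.

\begin{prop}\label{p-key}
Let $g_k$ be smooth metrics on $M$ with $\cS_{g_k}\ge\kappa$, which converge boundedly in measure to $g_0$. There are constants $C_2,C_3>0$ with the following property. For every $N$ one can choose $\delta$, $\rho$ and $r_0>0$ so that for all $x\in M$ and $0<r\le r_0$,
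$$\sum_{j=1}^N4^jr^{-n}\int_{B(x,r/4)}\beta(\cdot,2^{-j}r)^2\,dv_{g_0}\le C_2\Big(r^2\big(\cS(x,r^2)-\kappa\big)+C_3\beta(x,r)^2\Big).$$
\end{prop}

\begin{proof}
First fix $\lambda$ so small that Lemma \ref{l-expand} holds, and so that the bound $C\lambda$ in \eqref{e-h} is less than the constant $\lambda_0$ of Proposition \ref{p-coframe} for the bi-Lipschitz constant $8\Lambda$. This choice does not depend on $N$.

For small $\delta$ and $r$, let $Y$ and $h$ be as in Lemma \ref{l-expand}. The metrics $Y_*(r^{-2}g_k)$ are smooth on $\overline B_L$ and lie between $(8\Lambda)^{-1}g_e$ and $8\Lambda g_e$. They have scalar curvature at least $\kappa_0=r^2\kappa$, and they converge in measure to $g_e+h$. By \eqref{e-h}, Proposition \ref{p-coframe} applies with $\beta$ equal to a fixed multiple of $\beta(x,r)$. By Lemma \ref{l-expand}, the number $\e$ in that proposition satisfies
\begin{equation}\label{e-eps}
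\beta(x,r)^2\le\e^2\le r^2\big(\cS(x,r^2)-\kappa\big)+C_3\beta(x,r)^2,
\end{equation}
with $C_3$ independent of $N$ and $\delta$. Also $\e^2\le C\beta(x,r)\le C\delta$. So Lemma \ref{l-scales} applies if $\delta$ is small depending on $N$.

Let $x'\in B(x,r/4)$, and let $y$ be its image under the rescaled chart followed by $Y$. Then $y\in B_1$. In the rescaled chart the ball $B(x',2\rho)$ lies in $B_{10L}$, where $g$ agrees with the rescaled $g_0$. Thus if $X$ is a competitor for $\beta_*(y,2^{-j})$, then $rX\circ Y$, cut off outside this ball, is a competitor for $\beta(x',2^{-j}r)$. Since $Y$ is $2$-bi-Lipschitz, the weights and the volume forms are comparable. Hence
$$\beta(x',2^{-j}r)^2\le16^{-j}L^{-4}+C\beta_*(y,2^{-j})^2.$$
Multiply by $4^j$, integrate in $x'$, and sum over $j$. Since $L^{-4}\le\e^2$, Lemma \ref{l-scales} and \eqref{e-eps} give the result.
\end{proof}

\section{scalar curvature and rigidity of the limit}\label{s-proofs}

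\begin{proof}[Proof of Theorem \ref{t-main}]
We may replace $\kappa$ by any smaller number and discard finitely many $g_k$. So it is enough to treat the case $\cS_{g_k}\ge\kappa$ for all $k$.

Suppose $\cS(x_1,t_1)<\kappa$ for some $x_1\in M$ and $t_1\in(0,T]$. Choose $K(\cdot,t_1)>0$ concentrated near $x_1$, so that $m(t_1)=-c_0<0$. By Lemma \ref{l-K}(i),
\begin{equation}\label{e-neg}
m(t)=\int_M(\cS-\kappa)K\,dv_{g(t)}\le-c_0\quad\text{for }0<t\le t_1.
\end{equation}
Let $N$ be an integer to be fixed below, and choose $\delta$, $\rho$ and $r_0\le\sqrt{t_1}$ as in Proposition \ref{p-key}. For $0<r\le r_0$, define the finite number
$$b(r)=r^{-2}\int_M\beta(x,r)^2K(x,r^2)\,dv_{g(r^2)}(x).$$
By Lemma \ref{l-K}(ii), after decreasing $r_0$ we have
$$K(x',4^{-j}r^2)\le2K(x,r^2)\quad\text{for }d(x,x')\le r/4,\ 1\le j\le N,\ r\le r_0.$$

Multiply the inequality of Proposition \ref{p-key} by $r^{-2}K(x,r^2)$, and integrate in $x$ against $dv_{g(r^2)}$. The volume forms of $g_0$ and of all the $g(t)$ are uniformly comparable, and $B(x',r/4)$ has volume at least $c(n)r^n$. By Fubini's theorem and \eqref{e-neg},
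\begin{equation}\label{e-final}
\sum_{j=1}^Nb(2^{-j}r)\le C_4\big(m(r^2)+C_3b(r)\big)\le C_4\big(C_3b(r)-c_0\big)
\end{equation}
for all $r\le r_0$. Here $C_3$ and $C_4$ do not depend on $N$. We now fix $N\ge2C_3C_4$.

The left side of \eqref{e-final} is nonnegative, so
$$b(r)\ge c_0/C_3\quad\text{for all }r\le r_0.$$
On the other hand, \eqref{e-final} shows that for each $r\le r_0$ there is $j\in\{1,\dots,N\}$ with $b(2^{-j}r)\le\frac12b(r)$. Starting from $r_0$ and repeating this step, we find radii along which $b$ tends to zero. This is a contradiction.

Hence $\cS_{g(t)}\ge\kappa$ for all $t\in(0,T]$. The last assertion follows because $g(t)\to g_0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-closed}]
Choose smooth metrics $g_k'$ with $\cS_{g_k'}\ge\kappa_k$ and $|g_k'-g_k|_{g_k}\le1/(k+1)$. They converge to $g_0$ boundedly in measure, so Theorem \ref{t-main} applies.
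\end{proof}

\begin{proof}[Proof of Theorem \ref{t-Einstein}]
By the previous proof, the flow $g(t)$ starting from $g_0$ satisfies $\cS_{g(t)}\ge\kappa$.

(i) Write $\sigma=\sigma(M)\le0$. Apply the maximum principle to $\p_t\cS\ge\Delta\cS+\frac2n\cS^2$ from time $s$, and let $s\to0$. This gives
$$\cS_{g(t)}\ge\frac\sigma{1-2\sigma t/n}.$$
The volume $V(t)$ satisfies $V'=-\int\cS\,dv$, and $V(t)\to1$ as $t\to0$. Hence $V(t)^{2/n}\le1-2\sigma t/n$. So the unit volume rescaling of $g(t)$ has scalar curvature at least $\sigma$.

A smooth unit volume metric with $\cS\ge\sigma(M)$ is Einstein when $\sigma(M)\le0$. This is classical, see \cite{Schoen}, and it is also the case of \cite[Theorem 1.1]{ShiTam} in which the singular set is empty. Thus every $g(t)$ is Einstein, and the associated Ricci flow only changes the scale. So there is a smooth unit volume Einstein metric $g_E$ on $M$ such that $g(t)$ is isometric to $V(t)^{2/n}g_E$ for each $t$. Since $g(t)\to g_0$ uniformly, the Gromov-Hausdorff distance between $(M,g_0)$ and $(M,g_E)$ is zero. These spaces are compact, so they are isometric.

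(ii) By the theorem of Schoen-Yau \cite{SY} and Gromov-Lawson \cite{GL}, every $g(t)$ is flat. The associated Ricci flow is therefore stationary, and we conclude as in (i).
\end{proof}

\end{document}
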